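\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Lap}{\mathsf{L}}

\begin{document}

\title[Quasi-diagonalization and polynomial approximation]
{Quasi-diagonalization of Hankel operators and polynomial approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of D.~R.~Yafaev, every Hankel operator on the half-line has
the form $H=\Lap^*\Sigma\Lap$, where $\Lap$ is the Laplace transform and
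$\Sigma$ is multiplication by a distribution, and $H$ has as many
positive and as many negative eigenvalues as $\Sigma$. The analytic work
in this theorem lies in passing from entire to compactly supported test
functions for $\Sigma$. The known proof does this with the Mellin
transform and the gamma function. We replace it by the Weierstrass
approximation theorem, applied to integer translates of one function.
The argument also works under weaker assumptions. We add short proofs of
Yafaev's description of positive Hankel forms and of his eigenvalue
count for quasi-Carleman operators.
\end{abstract}

\maketitle

\section{Introduction}

{\bf 1.1.}
A function $h$ on $\R_+=(0,\infty)$ formally determines the Hankel operator
\[
(Hf)(t)=\int_0^\infty h(t+s)f(s)\,ds
\]
in $L^2(\R_+)$. If $h(t)=\int e^{-t\lambda}\sigma(\lambda)\,d\lambda$,
then $H=\Lap^*\Sigma\Lap$, where
\[
(\Lap f)(\lambda)=\int_0^\infty e^{-t\lambda}f(t)\,dt
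\]
and $\Sigma$ is multiplication by $\sigma$. Yafaev \cite{Yqd} gave a
meaning to this factorization for an arbitrary distribution $h$, called
$\sigma$ the sigma-function of $h$, and proved that the factorization
obeys Sylvester's law of inertia. The purpose of this note is to give an
elementary proof of his theorem.

\medskip

{\bf 1.2.}
The precise statement concerns quadratic forms. Put $\D=C_0^\infty(\R_+)$.
Let $\Y$ be the space of entire functions $\varphi$ such that
\begin{equation}\label{eq:Y}
|\varphi(\lambda)|\le C_n(1+|\lambda|)^{-n}
\max\{e^{-a\Re\lambda},e^{-b\Re\lambda}\},\quad \lambda\in\mathbb{C},
\end{equation}
for all $n$ and some $0<a<b$ depending on $\varphi$. A sequence tends to
zero in $\Y$ if it does so locally uniformly and satisfies \eqref{eq:Y}
with common $a$, $b$, $C_n$. A prime denotes the space of continuous
antilinear functionals. For $h\in\D'$ and $\sigma\in\Y'$ we set
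\[
h[f_1,f_2]=\la h,\bar f_1\star f_2\ra,\qquad
\sigma[w_1,w_2]=\la\sigma,w_1^*w_2\ra,
\]
where $\star$ is convolution and
$w^*(\lambda)=\overline{w(\bar\lambda)}$. These are the forms of $H$ and
$\Sigma$.

For a Hermitian form $B$ on a linear space $D$, let $N_\pm(B;D)$ be the
supremum of the dimensions of subspaces on which $\pm B$ is strictly
positive. If $H$ is bounded and self-adjoint, then $N_\pm(h;\D)$ is the
total multiplicity of its spectrum in $\pm\R_+$.

Finally, $\cS_\gamma$ is the space of smooth functions on $\R_+$ defined
by the norms
\begin{equation}\label{eq:S}
\max_{0\le j\le n}\,\sup_{\lambda>0}\,
\lambda^{1/2-\gamma}(1+|\ln\lambda|)^n\,\lambda^j|u^{(j)}(\lambda)|,
\quad n=0,1,\ldots.
\end{equation}
For $\gamma<1/2$ it contains the restrictions to $\R_+$ of all functions
in $\Y$. The condition ``$\supp\sigma\subset[0,\infty)$ and
$\sigma\in\cS_\gamma'$'' means that $\la\sigma,\varphi\ra$ is the value
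at $\varphi|_{\R_+}$ of a functional in $\cS'_\gamma$, again denoted by
$\sigma$. Since $w^*=\bar w$ on $\R_+$, the form
$\sigma[w_1,w_2]=\la\sigma,\bar w_1w_2\ra$ is then defined on $\D$ as well.

\begin{theorem}[Yafaev]\label{main}
$1^0$ The relation $h=\Lap^*\sigma$, that is,
\begin{equation}\label{eq:hs}
\la h,F\ra=\la\sigma,\Lap F\ra,\quad F\in\D,
\end{equation}
defines a bijection between $\D'$ and $\Y'$, and
\begin{equation}\label{eq:id}
h[f_1,f_2]=\sigma[\Lap f_1,\Lap f_2],\quad f_1,f_2\in\D.
\end{equation}

$2^0$ If $h$ is real, then $N_\pm(h;\D)=N_\pm(\sigma;\Y)$.

$3^0$ If, moreover, $\supp\sigma\subset[0,\infty)$ and
$\sigma\in\cS'_\gamma$ for some $\gamma<1/2$, then
\begin{equation}\label{eq:N}
N_\pm(h;\D)=N_\pm(\sigma;\D).
\end{equation}
\end{theorem}

With $\gamma=0$, this combines Theorems~2.3, 2.5 and 4.6 of \cite{Yqd}.
The case $\gamma=-1/2$ is Theorem~2.6 of \cite{Yqc}.

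\medskip

{\bf 1.3.}
Parts $1^0$ and $2^0$ restate the Paley--Wiener theorem by duality. We
prove them in full, but by the standard argument, and claim no novelty
there. By themselves they do not let one read off $N_\pm(h;\D)$ from the
local behavior of $\sigma$, because entire functions cannot be
localized. That is done by part $3^0$, and this is where the proof is
simplified.

The proof in \cite{Yqd}, which builds on \cite{Ycr}, is the only earlier
one known to us. It first uses the Mellin transform to reduce $\Lap$ to
a reflection and multiplication by $\Gamma(1/2+i\xi)$. It then needs the
facts that this function has no zeros and is a multiplier of the
Schwartz space. Since $1/\Gamma(1/2+i\xi)$ grows exponentially, $\Lap$
is inverted only approximately, by a double limit in the Schwartz
topology. This shows that $\Y$ is dense in $\cS_0$.

We use none of these tools. Take any $g\in\D$ with $g\ge0$, $g\ne0$. For
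a polynomial $p(x)=\sum p_lx^l$ we have
\begin{equation}\label{eq:key}
\Lap\Big(\sum_l p_l\,g(\cdot-l)\Big)(\lambda)
=(\Lap g)(\lambda)\,p(e^{-\lambda}).
\end{equation}
The factor $\Lap g$ has no real zeros, so by the Weierstrass theorem the
right-hand side can approximate any function in $\D$. The whole argument
takes place in one normed space.

The ingredients are classical. The substitution $x=e^{-\lambda}$,
followed by the Weierstrass theorem, is Lerch's device for proving
uniqueness for the Laplace transform (see \cite[Chapter~II]{Wid}). The
action of $\Lap$ on translates is also exploited by Pushnitski and Treil
\cite{PT} in a different density problem, that of cores for positive
Hankel forms. Lemma~\ref{gram} below condenses the perturbation argument
of \cite[Lemma~4.5]{Yqd}.

\medskip

{\bf 1.4.}
Section~2 contains the proof of parts $1^0$ and $2^0$, and Section~3
that of part $3^0$. Sections~4 and 5 are not needed for
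Theorem~\ref{main}. They shorten the proofs of two further results of
\cite{Yqd}, on positive forms and on quasi-Carleman operators. No result
of \cite{Yqd,Ycr,Yqc} is used anywhere.

Functions in $\D$ are extended by zero to $\R$, and $C$ stands for
constants that may change from line to line.

\section{The sigma-function}

{\bf 2.1.}
We need the following form of the Paley--Wiener theorem.

\begin{lemma}\label{PW}
The mapping $\Lap:\D\to\Y$ is bijective, and both $\Lap$ and $\Lap^{-1}$
preserve convergence of sequences.
\end{lemma}

\begin{proof}
If $\supp f\subset[a,b]$, then the identity
$\lambda^n\Lap f=\Lap f^{(n)}$ gives \eqref{eq:Y} for $\Lap f$ with
$C_n=C(n,a,b)\|f\|_{C^n}$. Hence $\Lap$ maps $\D$ continuously into
$\Y$. It is injective because on the imaginary axis it is the Fourier
transform.

Given $\varphi\in\Y$, put
\[
f(t)=\frac1{2\pi}\int_{-\infty}^\infty
e^{t(c+i\xi)}\varphi(c+i\xi)\,d\xi,\quad t\in\R.
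\]
By \eqref{eq:Y} and Cauchy's theorem, $f$ is smooth, does not depend on
$c\in\R$, and satisfies $|f(t)|\le C_2\max\{e^{c(t-a)},e^{c(t-b)}\}$.
Letting $c\to+\infty$ for $t<a$ and $c\to-\infty$ for $t>b$, we get
$\supp f\subset[a,b]$. Fourier inversion gives $\Lap f=\varphi$. If
$\varphi_m\to0$ in $\Y$, then the corresponding $f_m$ are supported in
one interval $[a,b]$. By dominated convergence with $c=0$, they tend to
zero uniformly with all derivatives.
\end{proof}

{\bf 2.2.}
By Lemma~\ref{PW}, every $\sigma\in\Y'$ defines an $h\in\D'$ through
\eqref{eq:hs}, and every $h\in\D'$ comes from exactly one
$\sigma\in\Y'$, namely
$\la\sigma,\varphi\ra=\la h,\Lap^{-1}\varphi\ra$. Since
$\Lap(\bar f_1\star f_2)=(\Lap f_1)^*\Lap f_2$, the choice
$F=\bar f_1\star f_2$ yields \eqref{eq:id}. If $h$ is real, its form is
Hermitian, and by \eqref{eq:id} the linear bijection $\Lap$ carries it
to the form of $\sigma$ on $\Y$. This proves parts $1^0$ and $2^0$ of
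Theorem~\ref{main}.

\section{Compactly supported test functions}

{\bf 3.1.}
The numbers $N_\pm$ of a bounded form can be computed on any dense
subspace.

\begin{lemma}\label{gram}
Let $B$ be a bounded Hermitian form on a normed space $E$, and let $D$
be a dense subspace. Then $N_\pm(B;D)=N_\pm(B;E)$.
\end{lemma}

\begin{proof}
The inequality $N_\pm\ge m$ holds if and only if there are vectors
$w_1,\ldots,w_m$ for which the matrix $\{\pm B[w_i,w_j]\}$ is strictly
positive definite; such vectors are automatically linearly independent.
These $m$-tuples form an open subset of $E^m$. If it is nonempty, it
meets $D^m$.
\end{proof}

{\bf 3.2.}
Let $\E$ be the algebra of functions $u\in C^\infty([0,\infty))$ which
decay exponentially at infinity together with each of their derivatives.
It contains $\D$. Identifying entire functions with their restrictions,
we also have $\Y=\Lap\D\subset\E$.

We call a continuous function $\omega:\R_+\to\R_+$ a \emph{weight} if
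$\omega(\lambda)\to0$ as $\lambda\to0$ and
$\omega(\lambda)=O(e^{\varepsilon\lambda})$ as $\lambda\to\infty$ for
every $\varepsilon>0$. Then, for $u\in\E$ and all $i,j\ge0$,
\begin{equation}\label{eq:ends}
\omega(\lambda)\lambda^i u^{(j)}(\lambda)\to0
\quad\text{as }\lambda\to0\text{ and as }\lambda\to\infty.
\end{equation}
In particular, a weight and an integer $n\ge0$ define a norm on $\E$:
\[
\|u\|_{\omega,n}=\max_{0\le j\le n}\,\sup_{\lambda>0}\,
\omega(\lambda)\lambda^j|u^{(j)}(\lambda)|.
\]

\begin{lemma}\label{dense}
Both $\D$ and $\Y$ are dense in $\E$ in each norm $\|\cdot\|_{\omega,n}$.
\end{lemma}

\begin{proof}
Take a smooth $\chi$ equal to $1$ for $\lambda\le1$ and to $0$ for
$\lambda\ge2$. The functions
$\chi_m(\lambda)=\chi(\lambda/m)-\chi(m\lambda)$, $m\ge2$, belong to
$\D$ and equal $1$ on $[2/m,m]$, and $\lambda^j\chi_m^{(j)}(\lambda)$ is
bounded uniformly in $m$ and $\lambda$. By the Leibniz rule and
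\eqref{eq:ends}, $\|u-\chi_mu\|_{\omega,n}\to0$ for every $u\in\E$. Thus
$\D$ is dense.

It remains to approximate a given $w\in\D$ by elements of $\Y$. Let
$\varphi=\Lap g$ with $g$ as in \eqref{eq:key}. Since $\varphi>0$ on
$\R_+$, we can write
\[
w(\lambda)=\varphi(\lambda)\,q(e^{-\lambda}),\qquad q\in C_0^\infty(0,1).
\]
For a polynomial $p$, the function
$w_p(\lambda)=\varphi(\lambda)p(e^{-\lambda})$ belongs to $\Y$ by
\eqref{eq:key}. In the variable $x=e^{-\lambda}\in(0,1)$ we have
$d/d\lambda=-x\,d/dx$. Hence the Leibniz rule and \eqref{eq:ends} for
$u=\varphi$ give
\[
\|w-w_p\|_{\omega,n}\le C\|q-p\|_{C^n[0,1]}
\]
with $C$ independent of $p$. The right-hand side can be made arbitrarily
small: approximate $q^{(n)}$ uniformly by a polynomial and integrate $n$
times from $0$.
\end{proof}

{\bf 3.3.}
The two lemmas give \eqref{eq:N} under a weaker assumption than that of
Theorem~\ref{main}.

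\begin{theorem}\label{general}
Let $h\in\D'$ be real. Suppose that its sigma-function extends from $\Y$
to an antilinear functional on $\E$ such that
$|\la\sigma,u\ra|\le C\|u\|_{\omega,n}$ for some weight $\omega$ and
some $n$. Then $N_\pm(h;\D)=N_\pm(\sigma;\D)$.
\end{theorem}

\begin{proof}
The function $\sqrt\omega$ is also a weight, and by the Leibniz rule
\[
|\sigma[w_1,w_2]|\le C\|\bar w_1w_2\|_{\omega,n}
\le 2^nC\,\|w_1\|_{\sqrt\omega,n}\|w_2\|_{\sqrt\omega,n}.
\]
So the form is bounded on $\E$ in the norm $\|\cdot\|_{\sqrt\omega,n}$,
in which $\Y$ and $\D$ are dense by Lemma~\ref{dense}. Being Hermitian
on $\Y$, it is Hermitian on $\E$. Part $2^0$ and Lemma~\ref{gram} now
give
\[
N_\pm(h;\D)=N_\pm(\sigma;\Y)=N_\pm(\sigma;\E)=N_\pm(\sigma;\D).
\qedhere
\]
\end{proof}

For $\gamma<1/2$, the function
$\omega(\lambda)=\lambda^{1/2-\gamma}(1+|\ln\lambda|)^n$ is a weight,
and \eqref{eq:S} is the norm $\|u\|_{\omega,n}$. Therefore
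$\E\subset\cS_\gamma$, and every $\sigma\in\cS'_\gamma$ satisfies the
bound required in Theorem~\ref{general}. This proves part $3^0$ and
completes the proof of Theorem~\ref{main}.

The sign criteria of \cite[Theorem~4.7]{Yqd} follow at once.

\begin{corollary}
Under the assumptions of Theorem~\ref{general}, the form $\pm h$ is
nonnegative on $\D$ if and only if the form $\pm\sigma$ is. If, on some
open interval $\Delta\subset\R_+$, $\sigma$ is a locally integrable
function with $\pm\sigma>0$ almost everywhere, then
$N_\pm(h;\D)=\infty$.
\end{corollary}

Indeed, nonnegativity means that $N_\mp=0$, and in the second case the
form $\pm\sigma$ is strictly positive on $C_0^\infty(\Delta)$.

\begin{remark}
The condition $\omega(\lambda)\to0$ as $\lambda\to0$ cannot be replaced
by boundedness. If $h=1$, then $N_+(h;\D)=1$, whereas $\sigma$ is the
delta-function at $0$ and vanishes on $\D$.
\end{remark}

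\section{Positive Hankel operators}

Bernstein's theorem on exponentially convex functions
\cite[Theorem~5.5.4]{Akh} says the following. If $h$ is continuous on
$\R_+$ and all matrices $\{h(t_i+t_j)\}$ with $t_i>0$ are nonnegative,
then
\begin{equation}\label{eq:B}
h(t)=\int_{-\infty}^\infty e^{-t\lambda}\,dM(\lambda),\quad t>0,
\end{equation}
for a nonnegative measure $M$, and the integral converges. The Appendix
of \cite{Yqd} extends this to distributions by applying it to all
regularizations of $h$ and matching the resulting measures. It is
quicker to observe that the classical convexity of such kernels persists
for distributions, so that $h$ is continuous from the start.

Here and in Section~5 we fix a real $\theta\in\D$ with integral $1$ and
put $\theta_\varepsilon(t)=\varepsilon^{-1}\theta(t/\varepsilon)$.

\begin{theorem}[{\cite[Theorem~5.1]{Yqd}}]
If $h\in\D'$ and $h[f,f]\ge0$ for all $f\in\D$, then $h$ has the form
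\eqref{eq:B}.
\end{theorem}

\begin{proof}
Let $\eta_\varepsilon=\theta_\varepsilon\star\theta_\varepsilon$. For
$f(t)=\theta_\varepsilon'(t-\tau/2)$ with $\tau>0$, the hypothesis reads
$\la h'',\eta_\varepsilon(\cdot-\tau)\ra\ge0$. Integrating in $\tau$
against a nonnegative $F\in\D$, we get
$\la h'',\eta_\varepsilon\star F\ra\ge0$, and $\varepsilon\to0$ gives
$\la h'',F\ra\ge0$. A nonnegative distribution is a measure, so $h''$ is
a measure and $h$ is continuous. Now the choice
$f=\sum_j z_j\theta_\varepsilon(\cdot-t_j)$ with $\varepsilon\to0$ shows
that the matrices $\{h(t_i+t_j)\}$ are nonnegative, and Bernstein's
theorem applies.
\end{proof}

\section{Quasi-Carleman operators}

The principal example in \cite{Yqd} is
\begin{equation}\label{eq:QC}
h(t)=(t+r)^ke^{-\alpha t},\qquad r\ge0,\quad k,\alpha\in\R.
\end{equation}
There $N_\pm(h;\D)$ is found from \eqref{eq:N} by analyzing the
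singularity of $\sigma$ at $\lambda=\alpha$. One can instead write the
form as a sum of squares by a fractional linear substitution, the one
that relates the Bergman kernels of the half-plane and the disc. The
corresponding problem for finite matrices $\{(t_i+t_j)^k\}$ was solved
by Bhatia and Jain \cite{BJ}.

\begin{theorem}
Let $h$ be given by \eqref{eq:QC}, and let
$(1-z)^k=\sum_{n=0}^\infty c_nz^n$ for $|z|<1$. Then $N_\pm(h;\D)$ is
the number of indices $n$ with $\pm c_n>0$.
\end{theorem}

\begin{proof}
The function $x(t)=(t-1)/(t+1+r)$ is a diffeomorphism of $\R_+$ onto
$I=(-(1+r)^{-1},1)$, and
\[
1-x(t)x(s)=\frac{(2+r)(t+s+r)}{(t+1+r)(s+1+r)}.
\]
The formula $u(x)\,dx=(2+r)^{-k/2}(t+1+r)^ke^{-\alpha t}f(t)\,dt$
defines a linear bijection $f\mapsto u$ of $\D$ onto $C_0^\infty(I)$.
It transforms $h[f,f]$ into
\[
B[u,u]=\int_I\int_I(1-xy)^ku(y)\overline{u(x)}\,dx\,dy
=\sum_{n=0}^\infty c_n\Big|\int_Ix^nu(x)\,dx\Big|^2 .
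\]
Let $J=\{n:\pm c_n>0\}$. If $J$ is finite, every subspace of dimension
greater than $\#J$ contains some $u\ne0$ whose moments of orders
$n\in J$ vanish, and then $\pm B[u,u]\le0$. Hence $N_\pm\le\#J$.

Conversely, for small $\varepsilon$ the functions
$u_j=(-1)^j\theta_\varepsilon^{(j)}/j!$ belong to $C_0^\infty(I)$.
Integration by parts shows that, as $\varepsilon\to0$, $B[u_i,u_j]$
tends to the coefficient of $y^ix^j$ in $(1-xy)^k$. This coefficient is
$c_j$ if $i=j$ and $0$ otherwise. So for $i,j$ in any finite subset of
$J$, the matrix $\{\pm B[u_i,u_j]\}$ is strictly positive definite when
$\varepsilon$ is small. Hence $N_\pm\ge\#J$.
\end{proof}

Since $c_0=1$ and $c_{n+1}=c_n(n-k)/(n+1)$, we obtain the following
values, where $[\,\cdot\,]$ denotes the integer part:
\[
\begin{array}{l|c|c}
 & N_+(h;\D) & N_-(h;\D)\\ \hline
k<0 & \infty & 0\\
k=0,1,2,\ldots & [k/2]+1 & [(k+1)/2]\\
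k>0\text{ not an integer, }[k]\text{ even} & [k]/2+1 & \infty\\
k>0\text{ not an integer, }[k]\text{ odd} & \infty & ([k]+1)/2
\end{array}
\]
This recovers Theorems~6.4 and 6.5 of \cite{Yqd}.

\begin{thebibliography}{9}

\bibitem{Akh} N.~I.~Akhiezer, \emph{The classical moment problem and some
related questions in analysis}, Oliver and Boyd, Edinburgh, 1965.

\bibitem{BJ} R.~Bhatia and T.~Jain, \emph{Inertia of the matrix
$[(p_i+p_j)^r]$}, J. Spectr. Theory {\bf 5} (2015), 71--87.

\bibitem{PT} A.~Pushnitski and S.~Treil, \emph{Unbounded integral Hankel
operators}, arXiv:2502.04175.

\bibitem{Wid} D.~V.~Widder, \emph{The Laplace transform}, Princeton
University Press, Princeton, 1941.

\bibitem{Ycr} D.~R.~Yafaev, \emph{Criteria for Hankel operators to be
sign-definite}, Anal. PDE {\bf 8} (2015), 183--221.

\bibitem{Yqd} D.~R.~Yafaev, \emph{Quasi-diagonalization of Hankel
operators}, arXiv:1403.3941. Statement numbers refer to the arXiv text.

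\bibitem{Yqc} D.~R.~Yafaev, \emph{Quasi-Carleman operators and their
spectral properties}, arXiv:1404.6742. Statement numbers refer to the
arXiv text.

\end{thebibliography}

\end{document}
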